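\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{cor}{Corollary}
\newtheorem{rem}{Remark}
\newtheorem{lem}{Lemma}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Ent}{\operatorname{Ent}}

\begin{document}
\title{\textbf{The minimum of the K-energy over Bergman metrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent ABSTRACT: We study how close a Bergman metric of level $k$ can come to the minimum of the K-energy. If the class contains a metric of constant scalar curvature, the gap is at most $e^{-ck}$. This rate is sharp on every canonically polarized manifold, and on every K\"ahler-Einstein Fano manifold whose Einstein metric is not itself a Bergman metric. On every polarized Calabi-Yau manifold it is sharp up to a factor $\log k$ in the exponent.
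\end{abstract}

\section{Introduction}

Let $L$ be an ample line bundle on a compact connected complex manifold $X$ of dimension $n$. Suppose that $L$ has a Hermitian metric $h$ whose curvature $\omega\in c_1(L)$ is a K\"ahler metric of constant scalar curvature $\underline S$. Write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, $V=\int_X\omega^n$ and $\omega_u=\omega+dd^cu$. On $\mathcal K=\{u\,;\,\omega_u>0\}$ we have Mabuchi's K-energy
\[
\nu(u)=-\frac1V\int_0^1dt\int_Xu\,(S(\omega_{tu})-\underline S)\,\omega_{tu}^n .
\]
Its minimum is $\nu(0)=0$. This goes back to Bando-Mabuchi \cite{BM}, Donaldson \cite{Do1} and Chen-Tian \cite{CT}. Li \cite{Li} deduced it, for arbitrary automorphism groups, from the approximation of $\omega$ by Bergman metrics. Our subject is the best possible accuracy of that approximation.

\begin{defn}
Let $\HH_k\subset\mathcal K$ consist of the potentials $\frac1k\log\sum_\alpha|s_\alpha|^2_{h^k}$, where $\{s_\alpha\}$ is any finite family in $H^0(X,L^k)$ defining an immersion into projective space. The metrics $\omega_u$, $u\in\HH_k$, are the Bergman metrics of level $k$. Put
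\[
\delta_k=\inf_{u\in\HH_k}\nu(u).
\]
\end{defn}

\begin{thm}\label{main}
Suppose that $\omega$ is K\"ahler-Einstein. There are constants $c,C>0$ such that the following hold for all large $k$.
\begin{enumerate}
\item[\upshape(1)] If $L=K_X$, then $e^{-Ck}\le\delta_k\le e^{-ck}$.
\item[\upshape(2)] If $c_1(X)=0$, then $e^{-Ck\log k}\le\delta_k\le e^{-ck}$.
\item[\upshape(3)] If $L=K_X^{-1}$, then $e^{-Ck}\le\delta_k\le e^{-ck}$, unless $\omega$ is a Bergman metric of every large level.
\end{enumerate}
The same bounds hold for $\inf_{u\in\HH_k}\|\omega_u-\omega\|_{C^r}$, for each $r\ge0$.
\end{thm}

Tian's approximation \cite{T}, in the form used in \cite{Li}, gives $\delta_k=O(k^{-4})$. Donaldson \cite{Do2} showed that Bergman metrics can approximate faster than any power of $k$, and proposed them as a way to compute Einstein metrics. Headrick and Nassar \cite{HN} then observed exponential convergence numerically on Calabi-Yau manifolds. The upper bound in Theorem \ref{main} uses only the real analyticity of $\omega$, so it holds for every metric of constant scalar curvature. It is close to results of Catlin-D'Angelo \cite{CD} and to the theory of analytic Bergman kernels \cite{RSV,De}. We include a short proof.

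The main content of the theorem is the lower bounds. The closest earlier result is qualitative: by Hulin \cite{Hu}, a compact K\"ahler-Einstein submanifold of projective space has positive Einstein constant. We know of no earlier lower bound on the rate. The exception in (3) is necessary, as flag manifolds show. Loi and Zedda \cite{LZ} conjecture that there are no other exceptions. This is known for surfaces \cite{CL} and threefolds \cite{Three}.

Here is the idea of the proof. Following Calabi \cite{Ca}, we view a Bergman metric as a holomorphic section $P$ of degree $k$ on $X\times\overline X$. If its K-energy is tiny, then the differentiated Einstein equation nearly holds on much of the diagonal. That equation has degree $O(k)$, so it nearly holds on all of $X\times\overline X$ outside a set of small capacity. When the Einstein constant is nonzero, it says that $P$ nearly has a meromorphic $k$-th root. We cut this root off and pass to a holomorphic limit, which shows that $\omega$ itself is algebraic. This step is in the spirit of Gonchar's theorem \cite{Go} that functions with very fast rational approximations are single-valued. In the Ricci-flat case there is no root to extract, and we use Stokes' theorem to make Hulin's volume argument quantitative.

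Two questions remain open here. We do not know whether the factor $\log k$ in (2) is needed, and we prove no lower bound for metrics of constant scalar curvature that are not Einstein.

\section{Notations and preliminaries}

The letters $c,C$ denote positive constants independent of $k$, which may change from line to line.

\subsection{Bergman metrics as sections over $X\times\overline X$}

Let $M=X\times\overline X$ and $\LL=L\boxtimes\overline L$, with the metrics $\omega_M$ and $|\cdot|$ induced by $\omega$ and $h$. The bundle $\LL$ is positive. In local holomorphic coordinates $(z,w)$, the diagonal is $\Delta=\{w=\bar z\}$, so $\Delta\subset M$ is locally isomorphic to $\mathbb R^{2n}\subset\mathbb C^{2n}$. We identify $\Delta$ with $X$ and measure its subsets by $\mu=\omega^n/V$.

The metric $h$ gives a parallel unitary trivialization of $\LL|_\Delta$. Thus a section $P$ of $\LL^k$ restricts to a function $P|_\Delta$, and a holomorphic section is determined by this function. For $u\in\HH_k$, the section $P=\sum_\alpha s_\alpha\boxtimes\bar s_\alpha$ satisfies
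\begin{equation}\label{kernel}
P|_\Delta=e^{ku},\qquad \sup_M|P|=e^{k\sup u}.
\end{equation}
The second identity is the Cauchy-Schwarz inequality.

For any $P\in H^0(M,\LL^k)$, the local expression
\[
W(P)=\det\begin{pmatrix}P&\partial_wP\\ \partial_zP&\partial_z\partial_wP\end{pmatrix}dz\wedge dw
=P^{n+1}\det(\partial_z\partial_w\log P)\,dz\wedge dw
\]
defines a holomorphic section of $\LL^{(n+1)k}\otimes K_M$. If $P$ is as in \eqref{kernel}, then $W(P)/P^{n+1}$ restricts on $\Delta$ to a universal nonzero multiple of $k^n\omega_u^n$.

By elliptic regularity, the local weights $\varphi$ of $h=e^{-\varphi}$ are real analytic. Their polarizations $e^{\varphi(z,w)}$ glue to a holomorphic section $\Phi$ of $\LL$ near $\Delta$, with $\Phi|_\Delta=1$. We have $|\Phi|^2=e^{-D}$, where $D$ is Calabi's diastasis. Near $\Delta$, the function $D(x,y)$ is comparable to $\operatorname{dist}(x,y)^2$. Fix a symmetric cutoff function $\eta$, supported in such a neighbourhood and equal to $1$ near $\Delta$.

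\subsection{Estimates for holomorphic sections}

We use three standard facts of pluripotential theory; see \cite{GZ,BT}.
\begin{enumerate}
\item[(P1)] On a compact K\"ahler manifold, the quasi-plurisubharmonic functions $v$ with $\sup v=0$ and a fixed lower bound on $dd^cv$ form a compact set in $L^1$. They satisfy $\|dv\|_{L^1}\le C$ and $\int e^{-cv}\le C$.
\item[(P2)] If such functions $v_j$ converge to $v$ in $L^1$, then $\limsup v_j=v$ outside a pluripolar set.
\item[(P3)] A pluripolar subset of $\mathbb C^m$ meets $\mathbb R^m$ in a set of measure zero.
\end{enumerate}

\begin{prop}\label{remez}
Fix a Hermitian holomorphic vector bundle $\mathcal E$ on $M$ and a number $a>0$. There is $C$ such that, for all $N\ge1$ and $0\neq A\in H^0(M,\mathcal E\otimes\LL^N)$,
\[
\sup_M|\nabla A|\le CN\sup_M|A|,\qquad
\mu\Big\{x\in\Delta\,;\,|A(x)|<e^{-CN}\sup_M|A|\Big\}<a .
\]
\end{prop}

\begin{proof}
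The first inequality is Cauchy's estimate on balls of radius $c/N$. For the second, note that the functions $v=\frac1N\log(|A|/\sup|A|)$ belong to a family as in (P1). If no $C$ works, there are such functions $v_j$ with $v_j\le-4^j$ on sets $S_j\subset\Delta$ of measure at least $a$. Then $\sum 2^{-j}v_j$ is quasi-plurisubharmonic and integrable. It equals $-\infty$ on $\limsup S_j$, which has measure at least $a$. This contradicts (P3).
\end{proof}

\subsection{Exponential approximation}

The following positivity statement is a variant of the theorem of Catlin and D'Angelo \cite{CD}.

\begin{prop}\label{positive}
Let $P_k\in H^0(M,\LL^k)$ be real on $\Delta$, with $\sup_M|P_k-\eta\Phi^k|\le Ce^{-ck}$. Then, for large $k$, we have $P_k=\sum s_\alpha\boxtimes\bar s_\alpha$ for a basis $\{s_\alpha\}$ of $H^0(X,L^k)$.
\end{prop}

\begin{proof}
Since $P_k$ is real on $\Delta$, its coefficient matrix in an $L^2$-orthonormal basis is Hermitian. Up to a positive factor, it is the matrix of the operator
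\[
(\Pi s)(x)=\frac{k^n}{n!}\int_XP_k(x,y)\cdot s(y)\,\omega^n(y)
\]
on $H^0(X,L^k)$, where the dot is contraction by $h^k$. It suffices to show that $\|\Pi-\mathrm{Id}\|\to0$.

Fix $x$. Use $e=\Phi(\cdot,x)$ as a local frame of $L$, so that $|e|^2=e^{-D(x,\cdot)}$. Choose coordinates $y$ centred at $x$ in which
\[
D=\pi|y|^2+O(|y|^3),\qquad \omega^n/n!=(1+O(|y|))\,dm,
\]
where $dm$ is Lebesgue measure. Write $s=fe^k$, and take $r>0$ small and independent of $x$. The hypothesis and the mean value property give, respectively,
\begin{align*}
(\Pi s)(x)&=k^n\int_{|y|<r}fe^{-kD}\frac{\omega^n}{n!}+O(e^{-ck})\|s\|_{L^2},\\
f(0)(1+O(e^{-ck}))&=k^n\int_{|y|<r}fe^{-\pi k|y|^2}dm .
\end{align*}
Since $|f|=|s|e^{kD/2}$, the two integral terms differ by at most
\[
Ck^n\int_{|y|<r}(|y|+k|y|^3)e^{-k|y|^2/2}|s|\,dm
\le Ck^{n-\frac12}\int_{|y|<r}e^{-k|y|^2/4}|s|\,dm .
\]
Schur's test now gives $\|\Pi-\mathrm{Id}\|\le Ck^{-1/2}$.
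\end{proof}

\begin{cor}\label{upper}
For large $k$ there are $u_k\in\HH_k$ with $\|u_k\|_{C^r}\le C_re^{-ck}$ for every $r$. In particular $\delta_k\le e^{-ck}$ for large $k$.
\end{cor}

\begin{proof}
The form $\bar\partial(\eta\Phi^k)$ is supported away from $\Delta$, so it is $O(e^{-ck})$. H\"ormander's $L^2$ estimate for $\LL^k$ and local elliptic estimates give $P_k\in H^0(M,\LL^k)$ with $\sup|P_k-\eta\Phi^k|\le Ce^{-ck}$. Averaging $P_k(x,y)$ with $\overline{P_k(y,x)}$ makes it real on $\Delta$. By Proposition \ref{positive}, $u_k=\frac1k\log P_k|_\Delta$ lies in $\HH_k$. Near $\Delta$ the section $P_k-\Phi^k$ is holomorphic, so Cauchy's estimates bound the derivatives of $u_k$ as stated.
\end{proof}

\subsection{The K-energy near its minimum}

From now on $\mathrm{Ric}(\omega)=\lambda\omega$, where $\lambda=-1,0,1$ in cases (1), (2), (3) respectively. Let $I,J$ be Aubin's functionals, and let $E$ be the Aubin-Yau functional, normalized by $dE=\omega_u^n/V$ and $E(0)=0$. Write $\Ent$ for relative entropy. Differentiation along paths gives the usual formulas
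\begin{equation}\label{entropy}
\nu(u)=\Ent(\omega_u^n/V\,|\,\mu)-\lambda(I-J)(u),\qquad
(I-J)(u)=E(u)-\frac1V\int_Xu\,\omega_u^n .
\end{equation}
Recall that $I\ge I-J\ge I/(n+1)\ge c\|du\|_{L^2}^2$. Recall also Pinsker's inequality $\|p-q\|^2\le2\Ent(p\,|\,q)$ for the total variation norm.

When $\lambda=1$ we need two further known results.
\begin{enumerate}
\item[(F1)] For all $u\in\mathcal K$, $\;\log\int e^{-u}d\mu\le-E(u)$ \cite{DT}.
\item[(F2)] Suppose $\nu(u_j)\to0$. After pulling back by automorphisms, adding constants and passing to a subsequence, $u_j\to0$ in $L^1$ and $E(u_j)\to0$.
\end{enumerate}
To obtain (F2), use properness modulo automorphisms \cite{DR} to bound $J(u_j)$, and hence the entropy. By \cite{BBEGZ}, a subsequence converges in $L^1$ and in energy to a minimizer of $\nu$, which is a K\"ahler-Einstein potential. By \cite{BM}, an automorphism takes this limit to $\omega$. Automorphisms preserve both $\nu$ and $\HH_k$.

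\begin{prop}\label{energy}
Let $\lambda=\pm1$ and $\nu(u_j)\le\varepsilon_j^2$, where $0<\varepsilon_j\to0$. After the operations in {\upshape(F2)}, we have $\sup u_j=0$ and $u_j\to0$ almost everywhere. Moreover there are constants $b_j$ such that
\begin{equation}\label{almost}
\Big|\log\frac{\omega_{u_j}^n}{\omega^n}+\lambda u_j-b_j\Big|\le C\varepsilon_j
\end{equation}
on a set of measure at least $\frac12$.
\end{prop}

\begin{proof}
If $\lambda=-1$, then \eqref{entropy} and the inequalities of Pinsker and Poincar\'e give
\[
\|\omega_{u_j}^n/\omega^n-1\|_{L^1}+\Big\|u_j-\int u_j\,d\mu\Big\|_{L^2}\le C\varepsilon_j .
\]
Chebyshev's inequality yields \eqref{almost}. For either sign we may thus assume $u_j\to0$ in $L^1$ and almost everywhere. Hartogs' lemma gives $\sup u_j\to0$, so we may also assume $\sup u_j=0$.

If $\lambda=1$, let $\mu_j$ be the probability measure proportional to $e^{-u_j}\mu$. By \eqref{entropy} and (F1),
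\[
\Ent(\omega_{u_j}^n/V\,|\,\mu_j)=\nu(u_j)+E(u_j)+\log\int e^{-u_j}d\mu\le\varepsilon_j^2 .
\]
By (F1) and (F2), $\mu_j\ge\mu/2$ for large $j$. The inequalities of Pinsker and Chebyshev again give \eqref{almost}.
\end{proof}

\section{Proof of Theorem \ref{main}}

In Lemmas \ref{spread}--\ref{exact} we assume $\lambda=\pm1$. Then $K_M=\LL^{-\lambda}$. By the Einstein equation, the metrics induced on this bundle by $h$ and by $\omega^n$ are proportional.

Let $u\in\HH_k$ with $\sup u=0$, and let $P$ be as in \eqref{kernel}. Let $W$ be the multiple of $W(P)\in H^0(M,\LL^{(n+1)k-\lambda})$ which is positive on $\Delta$ and has $\sup_M|W|=1$. Define
\[
G=\log|W|-\Big(n+1-\frac\lambda k\Big)\log|P|,\qquad
\alpha=\frac1k\,d\log\frac{W^k}{P^{(n+1)k-\lambda}},\qquad A=PW\alpha .
\]
Here $W^k/P^{(n+1)k-\lambda}$ is a meromorphic function. Hence $dG=\operatorname{Re}\alpha$, and $A$ is a holomorphic section of $T^*M\otimes\LL^{(n+2)k-\lambda}$. On the diagonal,
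\begin{equation}\label{Gdiag}
G|_\Delta=\log\frac{\omega_u^n}{\omega^n}+\lambda u+\mathrm{const},\qquad \alpha|_{T\Delta}=d(G|_\Delta).
\end{equation}
The meromorphic section $Q=(P^{n+1}/W)^\lambda$ of $\LL$ satisfies
\begin{equation}\label{Q}
|Q|=|P|^{1/k}e^{-\lambda G}.
\end{equation}
It will serve as an approximate $k$-th root of $P$.

\begin{lem}\label{spread}
If $|G-b|\le\varepsilon$ on a set $S\subset\Delta$ of measure at least $\frac12$, for some constant $b$, then $\sup_M|A|\le e^{Ck}\varepsilon$.
\end{lem}

\begin{proof}
We may assume $\tau=\sup|A|>0$. By Proposition \ref{remez}, there is $S'\subset S$ of measure at least $\frac14$ on which
\[
|P|\ge e^{-C_1k},\qquad|W|\ge e^{-C_1k},\qquad|A|\ge\tau e^{-C_1k}.
\]
Let $x\in S'$. Since $|PW|\le1$, we have $|\alpha(x)|\ge\tau e^{-C_1k}$. A complex linear form on $T_xM$ is determined by its restriction to $T_x\Delta$, with comparable norm. So \eqref{Gdiag} gives
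\[
|d(G|_\Delta)(x)|\ge c\tau e^{-C_1k}.
\]

Let $\rho=e^{-C_2k}$ with $C_2$ large. By the gradient bound in Proposition \ref{remez}, within distance $\rho$ of $x$ we have $|PW|\ge\frac12e^{-2C_1k}$ and $|\nabla\alpha|\le Ck\tau e^{4C_1k}$. Therefore, in a fixed coordinate chart, the gradient of $G|_\Delta$ varies on this ball by at most half its length at $x$. On every segment parallel to that gradient, $G$ is monotone with derivative at least $c\tau e^{-C_1k}$. By Fubini's theorem,
\[
\mu(S\cap B(x,\rho))\le C\rho^{2n-1}\varepsilon e^{C_1k}/\tau .
\]
At most $C\rho^{-2n}$ such balls cover $S'$. Hence $\frac14\le C\varepsilon e^{(C_1+C_2)k}/\tau$.
\end{proof}

\begin{lem}\label{root}
Consider a sequence $k\to\infty$ and potentials $u_k\in\HH_k$ with $\sup u_k=0$ and $u_k\to0$ almost everywhere. Suppose that the associated sections satisfy $\sup|A_k|\le e^{-3T_kk}$, where $T_k\to\infty$. Then $\Phi$ extends to a section $\sigma\in H^0(M,\LL)$ with $|\sigma|\le1$.
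\end{lem}

\begin{proof}
We mostly omit the index $k$. Put
\[
v=\frac1k\log|PW|\le0,\qquad \chi=\min\{1,(2+v/T)_+\}.
\]
We have $dd^cv\ge-C\omega_M$. By (P1), applied to each of its two summands, $v$ is bounded in $L^1$. Hence $\chi\to1$ in measure on $M$. The function $v_T=(v+2T)_+$ takes values in $[0,2T]$ and satisfies $dd^cv_T\ge-C\omega_M$, so
\[
\int_Mdv_T\wedge d^cv_T\wedge\omega_M^{2n-1}=-\int_Mv_T\,dd^cv_T\wedge\omega_M^{2n-1}\le CT .
\]
On the support of $\chi$ we have $|PW|\ge e^{-2Tk}$. Consequently
\begin{equation}\label{cut}
\|d\chi\|_{L^2}^2\le C/T\to0,\qquad \sup_{\operatorname{supp}\chi}|dG|\le Ce^{-Tk}\to0 .
\end{equation}

Let $m$ be a median of $G$ on $M$, and set $f=\chi\cdot\max\{-1,\min\{G-m,1\}\}$. This function is Lipschitz, and $\|df\|_{L^2}\to0$ by \eqref{cut}. By Poincar\'e's inequality, $f$ minus its mean tends to $0$ in $L^2$. Each of the sets $\{f\ge0\}$ and $\{f\le0\}$ has at least half the volume, so the mean tends to $0$ as well. Thus $G-m\to0$ in measure.

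Now define a Lipschitz section of $\LL$ by
\[
\sigma_k=\chi\,(1-|G-m|)_+\,e^{\lambda m}Q .
\]
On its support $Q$ is holomorphic, and $|e^{\lambda m}Q|\le e$ by \eqref{Q}. So $\sigma_k$ is bounded, and $\|\bar\partial\sigma_k\|_{L^2}\to0$ by \eqref{cut}. Also $|\sigma_k|-|P|^{1/k}\to0$ in measure. The bundle $\LL$ is fixed, so the $L^2$ distance from $\sigma_k$ to $H^0(M,\LL)$ is at most $C\|\bar\partial\sigma_k\|_{L^2}$. Hence a subsequence converges in $L^2$ to some $\sigma\in H^0(M,\LL)$.

By (P1), we may assume that $\frac1k\log|P|$ converges in $L^1$ to a quasi-plurisubharmonic function $\Psi\le0$. Then $\Psi=\log|\sigma|$ almost everywhere, hence everywhere. In particular $|\sigma|\le1$. By (P2), (P3) and \eqref{kernel}, at almost every point of $\Delta$ we have
\[
\log|\sigma|=\limsup u_k=0 .
\]
So $|\sigma|$ attains its maximum $1$ along $\Delta$. This forces $\nabla\sigma=0$ there, and $\sigma|_\Delta$ is a constant of modulus one. Dividing by this constant gives $\sigma=\Phi$ near $\Delta$.
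\end{proof}

\begin{lem}\label{exact}
Suppose that $\Phi$ extends to $\sigma\in H^0(M,\LL)$ with $|\sigma|\le1$. Then $\lambda=1$, and $0\in\HH_k$ for all large $k$.
\end{lem}

\begin{proof}
By the Einstein equation, there is a constant $\kappa\ne0$ such that
\begin{equation}\label{einstein}
W(\sigma)=\kappa\,\sigma^{n+1-\lambda}
\end{equation}
on $\Delta$, and hence on $M$.

If $\lambda=-1$, we use Hulin's volume argument \cite{Hu}. Fix $w$ and put $\zeta_j=\partial_{w_j}\log\sigma(\cdot,w)$. These are rational functions on $X$. By \eqref{einstein}, $d\zeta_1\wedge\dots\wedge d\zeta_n$ is a nonzero multiple of the nonzero holomorphic $n$-form $\sigma(\cdot,w)$, so it is square integrable. On the other hand $\zeta:X\dashrightarrow\mathbb C^n$ is dominant, so this square integral is at least the volume of $\mathbb C^n$. This is a contradiction.

So $\lambda=1$. By Proposition \ref{positive} with $P_k=\sigma^k$, it suffices to prove that $|\sigma|<1$ off $\Delta$. Put $D=-\log|\sigma|^2\ge0$, and suppose that $Z=\{D=0\}\setminus\Delta$ is nonempty. The set $Z$ is compact, because $D>0$ on a punctured neighbourhood of $\Delta$.

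Let $B(x,y):T_xX\to T_yX$ be the linear map defined by $\partial_z\partial_w\log\sigma$ and the metric, normalized to be the identity on $\Delta$. By \eqref{einstein}, $|\det B|=|\sigma|^{-1}\ge1$. Regard $D$ as a function on $X\times X$. Up to a positive constant factor, its Levi form is
\begin{equation}\label{levi}
(\xi,\xi')\longmapsto|\xi|^2+|\xi'|^2-2\operatorname{Re}\langle B\xi,\xi'\rangle .
\end{equation}
At $(x_0,y_0)\in Z$ this form is nonnegative. So $\|B\|\le1$ there, and $B$ is unitary.

The quadratic Taylor term $H\ge0$ of $D$ at this point is the sum of \eqref{levi} and a term $\operatorname{Re}(q(\xi)+q'(\xi'))$, with $q,q'$ complex quadratic forms. For $t$ in the graph of $B$ we have $H(t)+H(\sqrt{-1}\,t)=0$. So $t$ lies in the kernel of $H$, as well as in that of \eqref{levi}. The graph projects onto both factors, which forces $q=q'=0$. Thus $H=|B\xi-\xi'|^2$.

For $x$ near $x_0$, the function $D(x,\cdot)$ therefore has a unique minimum point $f(x)$ near $y_0$, depending smoothly on $x$. Put $p(x)=D(x,f(x))\ge0$. Given $x$, choose a holomorphic germ $g$ with $g(x)=f(x)$ whose differential at $x$ is the unitary factor in the polar decomposition of $B(x,f(x))$. Then $p\le D(\cdot,g(\cdot))$, with equality at $x$. By \eqref{levi}, the Laplacian of $p$ at $x$ is at most a positive multiple of
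\[
n-\operatorname{tr}(B^*B)^{1/2}\le n-n|\det B|^{1/n}\le0 .
\]
Since $p(x_0)=0$, the strong minimum principle gives $p\equiv0$ near $x_0$.

So $Z$ is locally the graph of $f$. Its tangent spaces are the kernels of the forms $H$, so $f$ is holomorphic. Hence $Z\to X$ is an unramified covering. A Fano manifold is simply connected, so a component of $Z$ is the graph of a holomorphic map $X\to X$ without fixed points. As $H^q(X,\mathcal O_X)=0$ for $q>0$, this contradicts the holomorphic Lefschetz formula.
\end{proof}

The next lemma treats the Ricci-flat case. The quantity it bounds is the error measure used in numerical work on Calabi-Yau metrics \cite{DKLR}.

\begin{lem}\label{flat}
If $\lambda=0$, then for all $k\ge2$ and $u\in\HH_k$,
\[
\varepsilon(u):=\int_X\Big|\frac{\omega_u^n}{\omega^n}-1\Big|\,d\mu\ \ge\ e^{-Ck\log k}.
\]
\end{lem}

\begin{proof}
Pulling back to a finite unramified cover preserves $\varepsilon(u)$ and membership in $\HH_k$. Since $K_X$ is torsion, we may assume that there is a holomorphic $n$-form $\Omega$ with $(\sqrt{-1})^{n^2}\Omega\wedge\overline\Omega=\mu$.

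Normalize $\sup u=0$, and let $P$ be as in \eqref{kernel}. Trivialize $K_M$ by the constant multiple of $\Omega\boxtimes\overline\Omega$ for which the section $R=k^{-n}W(P)-P^{n+1}$ of $\LL^{(n+1)k}$ satisfies
\[
R|_\Delta=e^{(n+1)ku}\big(\omega_u^n/\omega^n-1\big).
\]
Then $|R|\le2\varepsilon(u)$ on at least half of $\Delta$. By Proposition \ref{remez}, $\sup_M|R|\le e^{Ck}\varepsilon(u)$. It therefore suffices to show that
\begin{equation}\label{small}
\sup_M|R|\le\tfrac12e^{-(n+1)Tk}
\end{equation}
implies $T\le C\log k$. We may assume that $T$ exceeds a large constant.

Let $\Psi=\frac1k\log|P|$. By (P1) and Fubini's theorem, there is $w\in\overline X$ with
\[
\int_X(|\Psi|+|d\Psi|)(\cdot,w)\,d\mu\le C .
\]
Using unitary frames at $w$, define sections of $L^k$ by $s_0=P(\cdot,w)$ and $s_j=k^{-1}\nabla_{w_j}P(\cdot,w)$, $1\le j\le n$. Put
\[
\zeta=(s_1/s_0,\dots,s_n/s_0),\qquad v=\frac1k\log|s_0|^2\le0 .
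\]
Then $\int(|v|+|\zeta|)\,d\mu\le C$, and $dd^cv=-\omega$ on $\{s_0\ne0\}$. By Chebyshev's inequality and (P1), there is a fixed $r$ with
\begin{equation}\label{vol}
\mu\{|\zeta|\le r,\ v\ge-T\}\ge\tfrac12,\qquad\mu\{v<-T\}\le Ce^{-cT}.
\end{equation}
By the definition of $W(P)$,
\[
d\zeta_1\wedge\dots\wedge d\zeta_n=\kappa\,\big(1+(R/P^{n+1})(\cdot,w)\big)\,\Omega .
\]
Here $|\kappa|>0$ is independent of $w$, since $\Omega$ has constant norm. By \eqref{small}, $|R/P^{n+1}|\le\frac12$ on $\{v\ge-2T\}$.

Fix $0\le f\in C_c^\infty(\mathbb C^n)$, equal to $1$ on the ball of radius $r$. Since $H^n(\mathbb P^n,\mathcal O)=0$, there is a smooth $(n-1,0)$-form $\beta$ on $\mathbb P^n$ with $\partial\beta=f\,d\zeta_1\wedge\dots\wedge d\zeta_n$. The function $\chi=\min\{1,(2+v/T)_+\}$ has compact support in $\{s_0\ne0\}$. Stokes' theorem, the Cauchy-Schwarz inequality and \eqref{vol} give
\begin{equation}\label{stokes}
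\begin{split}
c&\le\Big|\int_X\chi\,\zeta^*(\partial\beta)\wedge\overline\Omega\Big|
=\Big|\int_X\partial\chi\wedge\zeta^*\beta\wedge\overline\Omega\Big|\\
&\le Ce^{-cT}\,\|\partial\chi\wedge\zeta^*\beta\|_{L^2}.
\end{split}
\end{equation}

Let $\theta=\zeta^*\omega_{FS}$. On $\{s_0\ne0\}$ it is the limit, as $t\downarrow0$, of the smooth semipositive forms $k\omega+dd^c\log(t+\sum_{j=0}^n|s_j|^2)$. By Fatou's lemma, $\int\omega\wedge\theta^{n-1}\le k^{n-1}V$. On $\mathbb P^n$ we have $(\sqrt{-1})^{(n-1)^2}\beta\wedge\bar\beta\le C\omega_{FS}^{n-1}$. With $v_T=(v+2T)_+$, integration by parts now yields
\begin{align*}
\|\partial\chi\wedge\zeta^*\beta\|_{L^2}^2
&\le\frac C{T^2}\int_X dv_T\wedge d^cv\wedge\theta^{n-1}\\
&=\frac C{T^2}\int_X v_T\,\omega\wedge\theta^{n-1}\le\frac{Ck^{n-1}}T .
\end{align*}
Together with \eqref{stokes}, this gives $e^{cT}\le Ck^{n-1}$. Hence $T\le C\log k$.
\end{proof}

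\begin{rem}
The factor $\log k$ enters only through the bound $k^{n-1}$ on the degree of $\theta^{n-1}$. In particular it can be dropped when $n=1$.
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
All the upper bounds follow from Corollary \ref{upper}. If $\lambda=0$, then $\nu(u)\ge\frac12\varepsilon(u)^2$ by \eqref{entropy} and Pinsker's inequality. So Lemma \ref{flat} gives the lower bound in (2).

Let $\lambda=\pm1$, and suppose that no bound $\delta_k\ge e^{-Ck}$ holds for all large $k$. Then along some sequence $k\to\infty$ there are $u_k\in\HH_k$ with $\nu(u_k)\le e^{-8T_kk}$, where $T_k\to\infty$. Apply Proposition \ref{energy} with $\varepsilon_k=e^{-4T_kk}$. By \eqref{Gdiag} and Lemma \ref{spread}, for large $k$ in a subsequence,
\[
\sup_M|A_k|\le e^{Ck-4T_kk}\le e^{-3T_kk}.
\]
By Lemma \ref{root}, $\Phi$ extends to a holomorphic section of norm at most $1$ on $M$. By Lemma \ref{exact}, $\lambda=1$ and $\omega$ is a Bergman metric of every large level. This proves (1) and (3).

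Finally, suppose $\|\omega_u-\omega\|_{C^0}=\varepsilon\le\frac12$. Then the entropy in \eqref{entropy} is $O(\varepsilon^2)$, and $I(u)\le C\|du\|_{L^2}^2\le C\varepsilon^2$. So $\nu(u)\le C\varepsilon^2$, and the lower bounds for $\delta_k$ imply those for $\|\omega_u-\omega\|_{C^r}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BM} S. Bando and T. Mabuchi, Uniqueness of Einstein K\"ahler metrics modulo connected group actions, Adv. Stud. Pure Math. 10 (1987), 11--40.
\bibitem{BT} E. Bedford and B. A. Taylor, A new capacity for plurisubharmonic functions, Acta Math. 149 (1982), 1--40.
\bibitem{BBEGZ} R. Berman, S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, K\"ahler-Einstein metrics and the K\"ahler-Ricci flow on log Fano varieties, J. Reine Angew. Math. 751 (2019), 27--89.
\bibitem{CL} M. Caib\u ar and A. Loi, Projectively induced K\"ahler-Einstein surfaces, arXiv:2609.22832.
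\bibitem{Ca} E. Calabi, Isometric imbedding of complex manifolds, Ann. of Math. 58 (1953), 1--23.
\bibitem{CD} D. Catlin and J. D'Angelo, An isometric imbedding theorem for holomorphic bundles, Math. Res. Lett. 6 (1999), 43--60.
\bibitem{CT} X. X. Chen and G. Tian, Geometry of K\"ahler metrics and foliations by holomorphic discs, Publ. Math. IH\'ES 107 (2008), 1--107.
\bibitem{DR} T. Darvas and Y. Rubinstein, Tian's properness conjectures and Finsler geometry of the space of K\"ahler metrics, J. Amer. Math. Soc. 30 (2017), 347--387.
\bibitem{De} A. Deleporte, Toeplitz operators with analytic symbols, J. Geom. Anal. 31 (2021), 3915--3967.
\bibitem{DT} W. Ding and G. Tian, The generalized Moser-Trudinger inequality, in: Nonlinear Analysis and Microlocal Analysis, World Scientific, 1992, 57--70.
\bibitem{Do1} S. K. Donaldson, Scalar curvature and projective embeddings II, Q. J. Math. 56 (2005), 345--356.
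\bibitem{Do2} S. K. Donaldson, Some numerical results in complex differential geometry, Pure Appl. Math. Q. 5 (2009), 571--618.
\bibitem{DKLR} M. Douglas, R. Karp, S. Lukic and R. Reinbacher, Numerical Calabi-Yau metrics, J. Math. Phys. 49 (2008), 032302.
\bibitem{Go} A. A. Gonchar, A local condition for the single-valuedness of analytic functions, Mat. Sb. 89 (1972), 148--164.
\bibitem{GZ} V. Guedj and A. Zeriahi, Degenerate complex Monge-Amp\`ere equations, EMS Tracts in Mathematics 26, 2017.
\bibitem{HN} M. Headrick and A. Nassar, Energy functionals for Calabi-Yau metrics, Adv. Theor. Math. Phys. 17 (2013), 867--902.
\bibitem{Hu} D. Hulin, K\"ahler-Einstein metrics and projective embeddings, J. Geom. Anal. 10 (2000), 525--528.
\bibitem{Li} C. Li, Constant scalar curvature K\"ahler metric and K-energy, arXiv preprint, October 2009.
\bibitem{LZ} A. Loi and M. Zedda, K\"ahler immersions of K\"ahler manifolds into complex space forms, Lect. Notes Unione Mat. Ital. 23, Springer, 2018.
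\bibitem{RSV} O. Rouby, J. Sj\"ostrand and S. V\~u Ng\d{o}c, Analytic Bergman operators in the semiclassical limit, Duke Math. J. 169 (2020), 3033--3097.
\bibitem{T} G. Tian, On a set of polarized K\"ahler metrics on algebraic manifolds, J. Differential Geom. 32 (1990), 99--130.
\bibitem{Three} Projectively induced K\"ahler-Einstein threefolds, preprint, arXiv:2612.40889.
\end{thebibliography}

\end{document}
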